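# Polynomial-time sampling of two-dimensional spin glasses with crossing bonds at every temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

Tensor network Monte Carlo can simulate large two-dimensional spin glasses, but its acceptance probability falls with system size and carries no guarantee. Pfaffian samplers are exact at every temperature, but they no longer run in polynomial time once second-neighbour bonds are added, however weak.

In this work, we replace planarity by a local inequality. Bonds with dimensionless couplings $K$ and $K'$ may cross whenever $\sinh 4|K|\,\sinh 4|K'|\le 1$, and uncrossed bonds are unrestricted. For such systems, **a polynomial-time proposal has acceptance probability above 99% at every size and yields exact, independent Boltzmann samples**, except with an exponentially small probability of preprocessing failure. The class includes $J_1$–$J_2$ spin glasses, bilayers, and the bounded Edwards–Anderson model at any fixed temperature under every sufficiently weak finite-range even perturbation. The inequality is optimal up to a factor of two in temperature unless NP = RP. The algorithm uses the recent approximation scheme for perfect matchings in general graphs.

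## 1. Introduction

Equilibrium sampling is the basic computational task in the study of spin glasses [1]. It is hardest at low temperature, where frustration traps both local and cluster updates.

Tensor network Monte Carlo (TNMC) proposes whole configurations from approximate conditional partition functions and corrects them by a Metropolis test [2,3]. Its GPU implementation, BatchTNMC [4], reports 37% acceptance for the Edwards–Anderson (EA) model on a $1024\times1024$ lattice at $\beta=1$. The acceptance decreases with size at fixed bond dimension. Later work combined tensor networks with population annealing [5] and applied TNMC to the $J_1$–$J_2$ model [6]. The evidence for the efficiency of these methods is numerical.

Low-temperature guarantees have required special structure. Planar systems of $N$ spins can be sampled exactly in $O(N^{3/2})$ arithmetic operations [7,8], or autoregressively in $O(N^{5/2})$ [9]. These methods extend to certain minor-free graphs [10], and to surfaces at a cost exponential in the genus [11]. Ferromagnets [12] and uniform antiferromagnets on line graphs [13] are also tractable. None of these results covers a spin glass with an extensive number of crossings, and two coupled layers are NP-hard in general [14].

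Two results on perfect matchings open another route. Cai and Liu characterized the four-leg tensors that nonnegative matching gadgets can realize, and reduced part of the eight-vertex model to counting perfect matchings [15]. A 2026 preprint of OpenAI gives a polynomial-time approximation scheme for that counting problem [16].

In this work, we use these ingredients to obtain the following results.

- Theorem 1 gives a sampler, with a size-independent acceptance guarantee, for every drawing whose crossings satisfy a local inequality.
- Theorem 2 shows that the tractability of the planar spin glass survives all weak finite-range even perturbations, at any fixed temperature.
- Theorem 3 shows that the inequality cannot be relaxed by more than a factor of two in temperature.

To our knowledge, these are the first polynomial-time guarantees for such nonplanar spin glasses at arbitrarily low temperature. The gain over Refs. [4,7–10] lies in the guarantee and in the class of models. We do not improve the running time for the strictly planar model, where Refs. [7,8] are much faster. No simulations are reported.

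Section 2 sets out the principles of the sampler and Section 3 constructs it. Section 4 treats lattice models and hardness, and Section 5 concludes.

## 2. Principles of the sampler

### 2.1. The Boltzmann distribution and the crossing criterion

Consider spins $s_i=\pm1$ on a simple graph, with

$$
P(\mathbf s)=\frac1Z\exp\Big(\sum_{e=ij}K_es_is_j\Big),\qquad K_e=\beta J_e .
$$

The signs of the couplings are arbitrary. We assume that each $K_e$ can be computed to $b$ digits in time polynomial in $b$.

The graph is given with a drawing in the plane. Bonds are simple arcs that avoid other spins. They meet only at common endpoints or at finitely many transversal crossings, each involving two bonds. Let $n$ be the total number of spins, bonds and crossings, and let $K_{\max}=\max_e|K_e|$.

For a bond with $n_e\ge1$ crossings, define its *strength per crossing* $\kappa_e\ge0$ by

$$
\tanh\kappa_e=|\tanh K_e|^{1/n_e}.
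$$

A bond crossed once thus has $\kappa_e=|K_e|$. We call the drawing *admissible* if every pair $e,e'$ of crossing bonds satisfies

$$
\sinh(4\kappa_e)\,\sinh(4\kappa_{e'})\le1. \tag{1}
$$

**Theorem 1.** *Let the drawing be admissible and let $0<\varepsilon,\delta<1/2$. A randomized preprocessing step succeeds with probability at least $1-\delta$, and on success it provides:*

1. *an autoregressive proposal, on the system extended by auxiliary spins, for which every Metropolis acceptance probability is at least $e^{-2\varepsilon}$;*
2. *any number of independent samples with law exactly $P$;*
3. *an estimate of $Z$ within a factor $e^{\varepsilon}$.*

*The expected time for preprocessing and for each sample is polynomial in $n$, $K_{\max}$, $1/\varepsilon$ and $\log(1/\delta)$.*

The proof occupies the rest of this section and Section 3.

### 2.2. Conditional partition functions in domain-wall variables

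We first confine every crossing to its own face. Each bond is described by two weights $(w_e(0),w_e(1))$, for equal and unequal endpoints. An uncrossed bond keeps the weights $(e^{K_e},e^{-K_e})$. A *free* bond has weights $(1,1)$, and a *rigid* bond has $(1,0)$ or $(0,1)$.

1. Add free uncrossed bonds until the drawing is connected.
2. Surround each crossing by a small disc. Place four new spins where the two bonds meet its boundary, and join them by four free bonds along that boundary.
3. Give each piece of $e$ inside a disc, called a *chord*, the weights $(1,x_e)$ with $x_e=e^{-2\kappa_e}$.
4. Make the remaining pieces of a crossed bond $e$ rigid. They force equal endpoints, except that one of them forces opposite endpoints if $K_e<0$.
5. In every face outside the discs, including the outer face, place a new spin and join it to each corner by a free bond.

A crossed bond $e=ij$ has become $n_e$ chords in series. A chord with endpoint spins $\sigma,\sigma'$ has weight $\frac{1+x_e}{2}(1+\sigma\sigma'\tanh\kappa_e)$. Summing over the new spins on $e$ therefore gives

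$$
\frac{(1+x_e)^{n_e}}{2}\big(1+s_is_j\tanh K_e\big)
=\frac{(1+x_e)^{n_e}}{2\cosh K_e}\,e^{K_es_is_j}. \tag{2}
$$

Each spin added in step 5 contributes a factor 2. Hence the extended system has marginal $P$ on the original spins, and its partition function is an explicit multiple of $Z$.

Let $H$ be the plane graph formed by all bonds except the chords. It is connected and has $O(n)$ edges. Its faces are triangles and the quadrilateral discs, and each edge separates two distinct faces.

Put $z_e=1$ if the endpoints of $e\in H$ differ, and $z_e=0$ otherwise. Spin configurations, up to a global flip, correspond bijectively to assignments $z$ with an even number of ones around each face. The weight of $z$ is

$$
W(z)=\prod_{e\in H}w_e(z_e)\prod_{\text{faces }F}T_F(z|_F). \tag{3}
$$

Every face tensor vanishes on odd patterns, and on a triangle it equals 1 on even patterns.

On a disc, label the spins $\sigma_1,\dots,\sigma_4$ cyclically and let side $k$ join $\sigma_k$ to $\sigma_{k+1}$. Let the chords $\sigma_1\sigma_3$ and $\sigma_2\sigma_4$ have weights $(1,x)$ and $(1,y)$. Indexing $T$ by the set of sides with $z=1$, we have

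$$
T_\varnothing=T_{1234}=1,\qquad T_{14}=T_{23}=x,\qquad T_{12}=T_{34}=y,\qquad T_{13}=T_{24}=xy. \tag{4}
$$

This is the classical correspondence between crossing Ising bonds and eight-vertex weights [17].

Write $Z_H=\sum_zW(z)$ and $\Pi=W/Z_H$. Fix a spanning tree of $H$ and order its $M$ edges. The tree bits determine the spins up to a global flip, so we identify $z$ with these bits. For a prefix $a$ of tree bits, let $f(a)$ be the total weight of the configurations extending $a$. Then

$$
\Pi(z_j\mid z_{<j})=\frac{f(z_{<j},z_j)}{f(z_{<j},0)+f(z_{<j},1)}. \tag{5}
$$

Each $f(a)$ is again a sum of weights of the form (3), because fixing $z_e=a_e$ amounts to setting $w_e(1-a_e)=0$.

### 2.3. The Metropolis and rejection steps

Section 3 constructs a proposal $q$ that can be sampled and evaluated in polynomial time and satisfies

$$
e^{-\varepsilon}\,\Pi(z)\le q(z)\le e^{\varepsilon}\,\Pi(z)\qquad\text{for every }z. \tag{6}
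$$

This implies all three parts of Theorem 1. Indeed, on the support of $\Pi$, the importance weight $\rho(z)=W(z)/q(z)$ lies in $[e^{-\varepsilon}Z_H,\,e^{\varepsilon}Z_H]$. The Metropolis acceptance probability therefore obeys

$$
P_{\rm acc}(z\to z')=\min\{1,\rho(z')/\rho(z)\}\ge e^{-2\varepsilon},
$$

which exceeds 99% for $\varepsilon=0.005$. Any single value of $\rho$ estimates $Z_H$, and hence $Z$, within a factor $e^{\varepsilon}$.

For independent samples, draw one reference configuration $z^\circ$ from $q$. Accept each later proposal $z$ with probability

$$
e^{-2\varepsilon}\rho(z)/\rho(z^\circ)\in[e^{-4\varepsilon},1].
$$

The probability of proposing and accepting $z$ is proportional to $W(z)$. Accepted configurations are thus independent with law exactly $\Pi$. Choosing a uniform global sign and discarding the auxiliary spins gives law $P$. This passage from approximate counting to exact sampling follows Jerrum, Valiant and Vazirani [18].

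## 3. Construction of the proposal

### 3.1. Face tensors as matching gadgets

A *gadget* for a face is a graph with nonnegative edge weights, one *port* vertex for each side, and possibly some internal vertices. It realizes $T$ if, for every set $S$ of ports, $T_S$ is the total weight of the matchings that cover exactly $S$ and all internal vertices.

Three ports joined pairwise by unit edges realize the triangle tensor, as in Fisher's construction [19]. The next lemma treats the discs. The existence of such a gadget is a case of the characterization in Ref. [15]. We give an explicit one whose weights are rational in $x$ and $y$.

**Lemma 1.** *Let $x=e^{-2\kappa}$ and $y=e^{-2\kappa'}$ with $\kappa,\kappa'\ge0$. The condition $\sinh4\kappa\,\sinh4\kappa'\le1$ is equivalent to*

$$
x^2+y^2+x^2y^2\ge1. \tag{7}
$$

*When it holds, the tensor (4) is realized by a gadget with six vertices.*

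*Proof.* Since $\sinh4\kappa=(1-x^4)/(2x^2)$, the condition reads $(1-x^4)(1-y^4)\le4x^2y^2$. This rearranges to $(1-x^2y^2)^2\le(x^2+y^2)^2$, which is (7).

After a cyclic relabelling we may assume $x\le y\le1$. Put

$$
\theta=\frac{x^2+y^2+x^2y^2-1}{2x}.
$$

Equation (7) gives $\theta\ge0$, and $2x(x-\theta)=(1+x^2)(1-y^2)$ gives $\theta\le x$. Take ports $1,2,3,4$, internal vertices $u,v$, and the following nonnegative weights.

| Edge | $uv$ | $1u$ | $3u$ | $2v$ | $4v$ | $12$ | $23$ | $34$ | $13$ | $24$ |
|---|---|---|---|---|---|---|---|---|---|---|
| Weight | $1$ | $x$ | $\theta$ | $1$ | $1$ | $y-x$ | $x-\theta$ | $y-\theta$ | $xy$ | $xy$ |

Odd port sets have weight zero by parity, and the empty set has weight 1. A pair of ports is matched either directly, together with $uv$, or through $u$ and $v$. This gives

$$
T_{12}=(y-x)+x,\qquad T_{34}=(y-\theta)+\theta,\qquad T_{23}=(x-\theta)+\theta,
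$$

$$
T_{14}=x,\qquad T_{13}=T_{24}=xy.
$$

For all four ports, the matchings containing $uv$ contribute $(y-x)(y-\theta)+x^2y^2$. The others contribute $x(y-\theta)+x(x-\theta)+\theta(y-x)$. The total is

$$
x^2+y^2+x^2y^2-2x\theta=1 .
$$

All entries agree with (4). ∎

**Lemma 2.** *If every disc satisfies (7), each $f(a)$ equals the weighted number of perfect matchings of a graph with $O(n)$ vertices and nonnegative weights.*

*Proof.* Place a gadget in each face of $H$. An edge $e\in H$ corresponds to two ports $p,p'$ in the adjacent faces. Join them by a path $p\,m\,m'\,p'$ with successive weights $w_e(0)$, $w_e(1)$ and $1$.

A perfect matching covers $m$ and $m'$ in one of two ways. It may use $pm$ and $m'p'$, which has weight $w_e(0)$ and removes both ports from their gadgets. Otherwise it uses $mm'$, which has weight $w_e(1)$ and leaves both ports to be covered in their gadgets.

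Identify these alternatives with $z_e=0$ and $z_e=1$. For fixed $z$, the sum over the gadgets factorizes into $\prod_FT_F(z|_F)$, so the total weight is (3). Fixing a prefix only sets some weights to zero. ∎

### 3.2. Cache initialization

We use the following result as a black box.

**Matching theorem** ([16], main theorem). *There is a randomized algorithm that, given a finite simple graph and rationals $0<\eta<1$ and $0<\delta'<1/2$, estimates the number of perfect matchings within a factor $1\pm\eta$ with probability at least $1-\delta'$. It returns zero with certainty if there is no perfect matching. Its worst-case bit running time is polynomial in the input length, $1/\eta$ and $\log(1/\delta')$.*

**Rounding.** Let $B=O(n)$ be the number of bonds, including chords. Round each nonzero weight to a rational within a factor $e^{\varepsilon/(4B)}$, rounding each $x_e$ upward but not above 1. The left side of (7) increases with $x$ and $y$, so Lemma 1 still applies. Each configuration weight changes by at most a factor $e^{\varepsilon/4}$. The rounded distribution $\widetilde\Pi$ is therefore within a factor $e^{\varepsilon/2}$ of $\Pi$.

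**Removing the weights.** This step is standard [20]. Delete the edges of weight zero and clear denominators, which multiplies all perfect matching weights by one known factor.

For an edge $pp'$ of integer weight $k$, take a directed acyclic graph with $O(1+\log k)$ nodes and exactly $k$ paths from source to sink. Such a graph is obtained by doubling and adding along the binary expansion of $k$. Split each node $c$ into an edge $c^-c^+$, and turn each arc $c\to d$ into an edge $c^+d^-$. Attach $p$ to the minus copy of the source and $p'$ to the plus copy of the sink.

By parity, a perfect matching uses both attachments or neither. There are $k$ ways to use both, one for each path. By acyclicity, there is one way to use neither. The construction thus replaces the weighted edge exactly.

**Fixing the random string.** Run the matching algorithm with

$$
\eta=\frac{\varepsilon}{6M},\qquad \delta'=\frac{\delta}{2^{M+1}} .
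$$

Draw one random string, long enough for any of these runs, and use it for every prefix. This string is the cache. It has polynomial length because the running time is bounded in the worst case.

Given the cache, the estimate $\widehat f(a)$ is a deterministic function of $a$ that can be evaluated on demand. There are fewer than $2^{M+1}$ prefixes. By a union bound, with probability at least $1-\delta$, all these estimates are within a factor $1\pm\eta$ of the rounded conditional partition functions.

### 3.3. Conditional probabilities and computational complexity

Define $q$ by Eq. (5) with $\widehat f$ in place of $f$. For a successful cache, each conditional probability is within a factor

$$
\frac{1+\eta}{1-\eta}\le e^{3\eta}
$$

of that of $\widetilde\Pi$, and zero probabilities are reproduced exactly. Multiplying over the $M$ tree edges shows that $q$ is within a factor $e^{\varepsilon/2}$ of $\widetilde\Pi$. Together with the rounding bound, this proves (6).

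It remains to bound the cost. For $0\le t\le 1$ we have $1-t^{1/n_e}\ge(1-t)/n_e$, and also $1-\tanh|K_e|\ge e^{-2|K_e|}$. Consequently

$$
x_e=\frac{1-\tanh\kappa_e}{1+\tanh\kappa_e}\ge\frac{e^{-2|K_e|}}{2n_e}. \tag{8}
$$

Every rounded weight therefore needs $O(1+K_{\max}+\log(n/\varepsilon))$ bits, and the unweighted graphs have polynomial size. One proposal uses $2M=O(n)$ calls to the matching algorithm, with $\log(1/\delta')=O(n+\log(1/\delta))$.

The test in Section 2.3 uses the unrounded weight $W$. It is performed exactly by comparing successive digits of the acceptance probability with those of a uniform random number, which takes polynomial expected time. Each sample needs at most $e^{4\varepsilon}$ proposals on average. This completes the proof of Theorem 1. ∎

## 4. Results for lattice models

### 4.1. Diagonal bonds and bilayers

Let $K_c=\frac12\ln(1+\sqrt2)$ be Onsager's critical coupling, so that $\sinh 2K_c=1$.

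In the $J_1$–$J_2$ model on an open square lattice, the only crossings are between the two diagonals of a plaquette. Theorem 1 therefore applies to **arbitrary nearest-neighbour couplings** whenever all diagonal couplings satisfy

$$
\beta|J_2|\le K_c/2\approx0.2203 .
$$

At the inverse temperatures $\beta=0.66$, $1.0$ and $1.5$ studied in Ref. [4], this permits diagonal bonds of either sign up to $0.333$, $0.220$ and $0.146$, respectively. No assumption on the disorder or on the decay of correlations is needed.

For an $L\times L\times2$ lattice, draw the upper layer shifted by $(\frac12,\frac12)$. Each intralayer bond then crosses at most one bond of the other layer, and the interlayer bonds are uncrossed. Suppose the intralayer couplings are bounded in absolute value by $K_1$ and $K_2$. Then Theorem 1 applies for **arbitrary interlayer couplings** whenever

$$
\sinh4K_1\,\sinh4K_2\le1 .
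$$

One layer may be arbitrarily cold if the other is correspondingly hot.

### 4.2. General finite-range perturbations

Write $s_A=\prod_{i\in A}s_i$.

**Theorem 2.** *For every range $r$ there is a constant $C_r$ with the following property. On an open square lattice, let*

$$
P(\mathbf s)\propto\exp\Big(\sum_{\langle ij\rangle}K_{ij}s_is_j+\sum_Ag_As_A\Big),
$$

*where $A$ runs over the sets of even size and diameter at most $r$. If $|K_{ij}|\le K_0$ and $|g_A|\le e^{-C_r(1+K_0)}$, then the conclusions of Theorem 1 hold for $P$.*

*Proof.* We first replace each term by weak pair bonds, using a decoration transformation of the classical kind [21].

Let $|A|=m\ge2$ and fix $\nu=\pm1$. For each $\zeta\in\{\pm1\}^A$ with $\prod_i\zeta_i=\nu$, add a spin coupled to every $s_i$, $i\in A$, with coupling $w\zeta_i$. Summing over these spins adds

$$
\sum_\zeta h\Big(w\sum_i\zeta_is_i\Big),\qquad h(t)=\ln(2\cosh t),
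$$

to the exponent. The vector $\xi_i=\zeta_is_i$ runs over all sign vectors with product $\nu s_A$. The added term is therefore a constant plus $\nu c_m(w)s_A$, where

$$
c_m(w)=\frac12\sum_{\xi\in\{\pm1\}^m}\Big(\prod_i\xi_i\Big)h\Big(w\sum_i\xi_i\Big)
=2^{m-1}h^{(m)}(0)\,w^m+O(w^{m+2}). \tag{9}
$$

The expansion holds because $\sum_\xi(\prod_i\xi_i)(\sum_i\xi_i)^k$ vanishes for $k<m$ and equals $2^mm!$ for $k=m$. For even $m$, the derivative $h^{(m)}(0)=\tanh^{(m-1)}(0)$ is nonzero.

Thus $|c_m|$ is strictly increasing near zero, and its inverse is an analytic function of the $m$-th root of its argument. Every sufficiently small $g_A$ is realized exactly by a suitable sign $\nu$ and a computable $w=O(|g_A|^{1/m})$. Here $m$ and all constants are bounded in terms of $r$.

Up to translation, there are finitely many types of new spins and bonds. Draw the lattice bonds straight, and draw the new ones periodically and in general position. Every bond then has at most $n_r$ crossings, for a constant $n_r\ge1$, and every crossing involves a new bond.

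By (8), a crossed lattice bond satisfies

$$
\sinh4\kappa_e\le\frac1{2x_e^2}\le2n_r^2e^{4K_0}.
$$

A crossed new bond satisfies $\tanh\kappa_e\le w^{1/n_r}$. For $C_r$ large enough, every new bond therefore has

$$
\sinh4\kappa_e\le \frac{e^{-4K_0}}{2n_r^2}<1 .
$$

Both kinds of crossing obey (1), and Theorem 1 applies. ∎

In particular, the $\pm J$ EA model at any fixed $\beta$ has a neighbourhood of tractable finite-range, spin-flip-symmetric Hamiltonians. The radius of this neighbourhood does not depend on $L$.

### 4.3. The limit of the crossing criterion

The next result shows that replacing 4 by any number below 2 in (1) would make the problem hard. Its proof refines the wire-and-crossing approach of Barahona [14] by locating the couplings at which crossings become reliable.

**Theorem 3.** *Fix $\kappa,\kappa'>0$ with $\sinh2\kappa\,\sinh2\kappa'>1$. Consider square lattices with polynomially bounded nearest-neighbour couplings, whose couplings in the two diagonal directions lie in $\{0,\kappa\}$ and $\{0,\kappa'\}$. Unless NP = RP, no polynomial-time algorithm samples all these systems within total variation distance $1/4$.*

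*Proof.* The diagonal bonds form two interpenetrating square lattices, each with couplings $\kappa$ and $\kappa'$ along its axes. Switch them on in an $\ell\times5\ell$ rectangle of the first lattice and in a perpendicular rectangle of the second, so that the two form a cross.

Tie the spins along each of the four short ends into one terminal, using a staircase of nearest-neighbour bonds. For the moment these bonds are rigid. The two rectangles do not interact, so summing over their interiors leaves two independent effective bonds that cross.

Each effective bond has $e^{-2K_{\rm eff}}=Z_{+-}/Z_{++}$, where the subscripts give the terminal spins. By Kramers–Wannier duality, this ratio is the correlation $\langle\sigma_a\sigma_b\rangle$ of the two dual spins lying beyond the long sides.

The dual couplings satisfy $\sinh2\kappa^*\sinh2\kappa'^*<1$. The infinite dual ferromagnet is therefore above its critical temperature, and its correlations decay exponentially [22]. Applying the Simon–Lieb inequality [23] at $a$ and at $b$, and then Griffiths' inequality, gives

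$$
e^{-2K_{\rm eff}}\le\sum_{u\sim a,\;v\sim b}\langle\sigma_u\sigma_v\rangle_{\mathbb Z^2}\le C\ell^2e^{-c\ell}, \tag{10}
$$

with $c>0$ depending only on $\kappa$ and $\kappa'$.

Now take a Max-Cut instance with $k\ge5$ vertices, and draw it on a grid of polynomial size. Represent each vertex by a tree of rigid ferromagnetic bonds. Represent each edge by a rigid wire containing one bond of coupling $-k$, and use the above construction at every crossing. All unused couplings are zero.

The hyperbolic tangents of couplings in series multiply. By (10), a polynomially large $\ell$ therefore makes every edge's total coupling lie in $[-k,-k+k^{-2}]$. A non-maximum cut then has weight at most $e^{1-2k}$ times that of a maximum cut. All non-maximum cuts together have probability at most $2^ke^{1-2k}<0.01$.

Finally, replace the rigid bonds by ferromagnetic bonds of strength $\Lambda$. Let $N$ be the number of spins and $S$ the sum of the absolute values of all other couplings. The probability of violating some strong bond is at most $2^Ne^{2S-2\Lambda}$, which is below $0.01$ for a polynomially large $\Lambda$.

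A sampler with error $1/4$ would thus return a maximum cut with probability greater than $0.7$. ∎

With equal bounds on the two diagonals, sampling is therefore tractable up to $K_c/2$ and NP-hard beyond $K_c$.

## 5. Conclusion

We have shown that exact, independent sampling of two-dimensional spin glasses remains possible in polynomial time when bonds cross at positive density, provided each crossing satisfies (1). The acceptance probability of the proposal is bounded below uniformly in size, disorder and temperature. The result covers $J_1$–$J_2$ models, bilayers, and all weak finite-range even perturbations of the bounded EA model.

Two limitations remain. The running time is that of polynomially many calls to the algorithm of Ref. [16], so the result is a complexity guarantee and not yet a practical replacement for BatchTNMC. The interval between $K_c/2$ and $K_c$ is also unresolved. By the characterization in Ref. [15], no nonnegative matching gadget realizes a crossing that violates (7), so closing this interval will need more than a better crossing gadget.
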